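# Free-by-polycyclic groups are conjugacy separable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every extension of a finitely generated virtually free group by a polycyclic-by-finite group is conjugacy separable. The same holds for an extension of a non-abelian free group of finite rank by any hereditarily conjugacy separable group, provided that the image of the outer action has no non-abelian free subgroup.

**AMS Classification** 20E26; 20E05, 20F28

**Keywords** Free group, conjugacy separability, polycyclic group, train track

## 1 Introduction

Let $F$ be a free group of finite rank.

**Definition 1.1.** A group is *conjugacy separable* if any two non-conjugate elements have non-conjugate images in some finite quotient. It is *hereditarily conjugacy separable* (HCS) if all of its finite index subgroups are conjugacy separable.

Polycyclic-by-finite groups are conjugacy separable by Remeslennikov [Re] and Formanek [Fo], and virtually free groups are conjugacy separable by Dyer [Dy]. The property does not pass to extensions. It gives a solution to the conjugacy problem in any finitely presented group [Mo], whereas Miller [Mi] constructed groups $F_n\rtimes F_m$ with unsolvable conjugacy problem. The strongest result we know of for general extensions of $F$ is the following theorem of Dahmani, Hughes, Kudlinska and Touikan, which answered Question 19.41 of the Kourovka Notebook.

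**Theorem 1.2** ([DHKT]). *Every finitely generated free-by-cyclic group is conjugacy separable.*

To our knowledge, the question has remained open for larger quotients, starting with $F\rtimes\mathbb Z^2$. The solution of the conjugacy problem for $F\rtimes\mathbb Z$ in [BMMV] was extended in [BMV], but only to quotients in which non-trivial elements have virtually cyclic centralisers.

In this paper we prove, in Theorem 7.1, that a group $G$ is HCS whenever it has a finitely generated virtually free normal subgroup with polycyclic-by-finite quotient. We also prove, in Theorem 7.2, that $G$ is HCS whenever $F\trianglelefteq G$ is non-abelian, $G/F$ is HCS, and the image of $G$ in $\mathrm{Out}(F)$ has no non-abelian free subgroup. By Miller's examples the last hypothesis cannot be omitted.

The proof uses Theorem 1.2 and the description of abelian subgroups of $\mathrm{Out}(F)$ by Feighn and Handel [FH1]. As in [DHKT], we fill the vertex groups of a splitting. Two elements which are conjugate in every finite quotient turn out to be conjugate in every filling. The main work is to confine the conjugators, independently of the filling, to one coset of a vertex group or of an abelian subgroup.

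## 2 Preliminaries

For $g\in G$ and $D\le G$ we write $g^D=\{dgd^{-1}:d\in D\}$, and call this a *$D$-class*. Closed always means closed in the profinite topology. When $G$ is residually finite, $\overline X$ denotes the closure of $X\subseteq G$ in the profinite completion $\widehat G$. Thus $g^D$ is closed exactly when $g^{\overline D}\cap G=g^D$.

**Definition 2.1.** An element $g\in G$ is *tame* if $g^H$ is closed for every finite index subgroup $H\le G$.

It is enough to test normal subgroups $H$, and for these $g^H=g^{H\langle g\rangle}$. Hence $G$ is HCS if and only if all its elements are tame. An element of a finite index subgroup is tame in that subgroup if and only if it is tame in $G$. The next lemma is a form of the centraliser condition of [CZ] and [M1].

**Lemma 2.2.** *Let $G$ be residually finite and $g\in G$ tame. Suppose that $xgx^{-1}=h\in G$, where $x\in\widehat G$. Then there is $c\in G$ with $cgc^{-1}=h$ and $x\in c\,\overline{C_G(g)}$.*

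*Proof.* Let $H$ be normal of finite index and choose $y\in G\cap x\overline H$. Then $y^{-1}hy\in g^{\overline H}\cap G=g^H$, so $yH$ contains an element conjugating $g$ to $h$. Thus $x$ lies in the closure of the set of such elements, which is a left coset of $C_G(g)$. ∎

**Theorem 2.3** ([Re], [Fo], [LW]). *A polycyclic-by-finite group is HCS, and the product of any two of its subgroups is closed.*

**Corollary 2.4.** *If $P$ is polycyclic-by-finite, then $g^D$ is closed for all $g\in P$ and $D\le P$.*

*Proof.* Let $xgx^{-1}=h\in P$ with $x\in\overline D$. The element $c$ of Lemma 2.2 lies in $\overline D\,\overline{C_P(g)}\cap P=D\,C_P(g)$. ∎

Closely related criteria for fibre products can be found in [M2].

**Lemma 2.5.** *Let $M_1,M_2\trianglelefteq G$ intersect trivially. If $G/M_1$ and $G/M_2$ are HCS and $G/M_1M_2$ is polycyclic-by-finite, then $G$ is HCS.*

*Proof.* The group $G$ is residually finite, and the hypotheses pass to its finite index subgroups. So it suffices to show that if $xgx^{-1}=h$, with $g,h\in G$ and $x\in\widehat G$, then $g$ and $h$ are conjugate in $G$.

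Let $D_i\ge M_i$ be the centraliser of $g$ modulo $M_i$. By Lemma 2.2 there is $c_i\in G$, conjugating $g$ to $h$ modulo $M_i$, such that the image of $x$ in the completion of $G/M_i$ lies in the closure of the image of $c_iD_i$. Projecting to $G/M_1M_2$ and using Theorem 2.3 gives
$$c_2^{-1}c_1\in D_2M_2M_1D_1=D_2D_1.$$
Hence $c_1D_1\cap c_2D_2$ is non-empty. Any element of it conjugates $g$ to $h$ modulo $M_1\cap M_2=1$. ∎

Let $\mathcal N$ be the set of characteristic finite index subgroups of $F$. A statement holds for *deep* $N$ if it holds for all $N\in\mathcal N$ contained in some fixed member of $\mathcal N$. Finitely generated subgroups of $F$ are closed [Ha]. Consequently, if $E\le F$ is finitely generated, each finite index subgroup of $E$ contains $E\cap N$ for deep $N$. We also use the fact that the fixed subgroup of an automorphism of $F$ is finitely generated [Ge], and the following two results.

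**Theorem 2.6** ([BFH1], [BFH2], [BFH3]). *A subgroup of $\mathrm{Out}(F)$ with no non-abelian free subgroup is finitely generated and virtually abelian.*

We refer to [BH] for relative train track maps. As usual, $f_\#(E)$ is the path obtained by tightening $f(E)$.

**Theorem 2.7** ([FH1], Section 6 and Theorem 7.2). *Let $F$ be non-abelian and let $A\le\mathrm{Out}(F)$ be abelian. There are a relative train track map $f:X\to X$ on a marked graph without valence one vertices, edge-disjoint subgraphs $X_1,\dots,X_M$, and a subgroup $\Lambda\le\mathbb Z^M$ containing $\mathbf 1=(1,\dots,1)$, with the following properties. Call $a\in\Lambda$ admissible if its entries are non-negative.*

*(i) For admissible $a$ there is a homotopy equivalence $f_a:X\to X$ which sends each edge $E$ of $X_i$ to $f^{a_i}_\#(E)$ and fixes the remaining edges.*

*(ii) The maps $f_af_b$ and $f_{a+b}$ are homotopic relative to vertices. Hence $a\mapsto f_a$ induces a homomorphism $\Lambda\to\mathrm{Out}(F)$.*

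*(iii) The image of $\Lambda$ contains a finite index subgroup of $A$.*

*(iv) Let $Y$ be the union of the strata below the top one. Either the top stratum is a single edge $E$ and $f(E)=Eu$, with $u$ trivial or a path in $Y$, or the top stratum is exponentially growing and lies, together with all contractible components of $Y$, in a single $X_i$.*

In the language of [FH1], $f$ is a CT, the $X_i$ are its almost invariant subgraphs, and the image of $\Lambda$ is its disintegration. In the exponential case of (iv), the contractible components of $Y$ are the zero strata enveloped by the top stratum ([FH2], Section 4). By definition these belong to the same almost invariant subgraph as that stratum.

## 3 Roots and orbits

Throughout this section $F\trianglelefteq G$ and $G/F$ is polycyclic-by-finite. Then $G/N$ is polycyclic-by-finite for all $N\in\mathcal N$, and any given finite index subgroup of $G$ contains every deep $N$.

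**Lemma 3.1.** *If $D\le G$ and $D\cap F$ is finitely generated, then $D$ is closed, and every subset closed in $D$ is closed in $G$. In particular, $G$ is residually finite.*

*Proof.* Each $DN$ is closed by Theorem 2.3. Suppose that $x\in DN$ for all $N\in\mathcal N$. After multiplying by an element of $D$ we may assume that $x\in F$. Then $x\in\bigcap_N(D\cap F)N=D\cap F$. So $D$ is closed. The same argument applies to each finite index subgroup of $D$, which gives the second claim. ∎

**Lemma 3.2.** *For $g\in G$ and $N\in\mathcal N$, the set $g^N$ is closed. Hence, if $H\cap F$ has finite index in $F$ and $g^H$ meets only finitely many $F$-classes, then $g^H$ is closed.*

*Proof.* Let $h$ be in the closure of $g^N$. For each $N'\le N$ in $\mathcal N$, the image of $g^N$ in the residually finite group $G/N'$ is finite, so $h\in g^NN'$. In particular $h=ug$ with $u\in N$.

Form $N\rtimes\langle s\rangle$, where $s$ has infinite order and acts as $g$ does. The elements $us$ and $s$ are conjugate modulo every $N'$, and so in every finite quotient. By Theorem 1.2 they are conjugate, and the conjugator can be taken in $N$. The same element conjugates $g$ to $h$.

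In the second statement, $g^H$ is a finite union of $N$-classes for any $N\le H$ in $\mathcal N$. ∎

**Proposition 3.3.** *If $g^m$ is tame for some $m\ge1$, then $g$ is tame.*

*Proof.* Put $z=g^m$, and suppose first that $z$ is central. This hypothesis is inherited by $H\langle g\rangle$ for each finite index $H\trianglelefteq G$, so it is enough to show that $g^G$ is closed. Let $xgx^{-1}=h\in G$ with $x\in\widehat G$, and let $D\ge F$ be the centraliser of $g$ modulo $F$. The kernel of $\widehat G\to\widehat{G/F}$ is $\overline F\le\overline D$. So by Lemma 2.2, applied in $G/F$, we may assume after conjugating $h$ that $x\in\overline D$.

Now $g^D$ is contained in $\{y\in Fg:y^m=z\}$. Form the virtually free group $F\rtimes\langle s\mid s^m\rangle$, where $s$ acts as $g$ does. The bijection $ug\mapsto us$ respects conjugation by $F$ and sends our set to elements of finite order. These form finitely many $F$-classes. By Lemma 3.2, $g^D$ is closed and therefore contains $h$.

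In general let $C=C_G(z)$. Since $C\cap F$ is finitely generated, the case just treated shows that $g$ is tame in $C$. Let $H\trianglelefteq G$ have finite index, and let $xgx^{-1}=h\in G$ with $x\in\overline H$. Apply Lemma 2.2 to $xzx^{-1}=h^m$. As $\overline H$ is open, the element $c$ can be chosen in $H$. Replacing $h$ by $c^{-1}hc$, we have $x\in\overline C\cap\overline H=\overline{C\cap H}$. The set $g^{C\cap H}$ is closed in $C$, and so in $G$ by Lemma 3.1. Hence it contains $h$. ∎

**Corollary 3.4.** *If the image of $G$ in $\mathrm{Out}(F)$ is virtually cyclic, then $G$ is HCS.*

*Proof.* If $F$ is abelian, use Theorem 2.3. Otherwise $G/C_G(F)$ has a finite index subgroup isomorphic to $F$ or to some $F\rtimes\mathbb Z$. This subgroup is HCS by Theorem 1.2, so $G/C_G(F)$ is HCS by Proposition 3.3. Now apply Lemma 2.5 to $C_G(F)$ and $F$. ∎

**Proposition 3.5.** *Suppose that $G/F$ is abelian and that $G$ acts trivially on $H_1(F;\mathbb Z/3)$. If $B\le G$ and $B\cap F=1$, then $g^B$ is closed for every $g\in G$.*

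*Proof.* The group $B$ is finitely generated abelian. Let $F=\gamma_1\ge\gamma_2\ge\cdots$ be the lower central series of $F$, and let $B_c$ be the centraliser in $B$ of $g$ modulo $\gamma_c$. Then $B_1=B$ and $\bigcap B_c=C_B(g)$.

We claim that $B/B_c$ is torsion-free. It suffices to show that if $b^m\in B_c$ with $m\ge1$, and $b\in B_i$ with $i<c$, then $b\in B_{i+1}$. Write $gbg^{-1}=ub$ with $u\in\gamma_i$, and let $\beta$ be the action of $b$ on the free abelian group $\gamma_i/\gamma_{i+1}$. Taking $m$-th powers gives
$$(1+\beta+\dots+\beta^{m-1})\,u=0\quad\text{in }\gamma_i/\gamma_{i+1}.$$
This group is an equivariant quotient of $H_1(F)^{\otimes i}$, so $\beta\equiv1$ modulo $3$. If an eigenvalue $\zeta$ of $\beta$ is a root of unity, then $(\zeta-1)/3$ is an algebraic integer all of whose conjugates have modulus less than $1$, and so $\zeta=1$. The displayed operator is therefore injective. Thus $u\in\gamma_{i+1}$, which proves the claim.

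By considering ranks, we see that $B_d=C_B(g)$ for some $d$. Let $h$ be in the closure of $g^B$. Each $G/\gamma_c$ is polycyclic, so Corollary 2.4 provides $b_c\in B$ conjugating $g$ to $h$ modulo $\gamma_c$. For $c\ge d$ we have $b_d^{-1}b_c\in B_d=C_B(g)$. Hence $b_d$ conjugates $g$ to $h$ modulo every $\gamma_c$, and so in $G$. ∎

## 4 Train track actions

In this section and the next two, $F\trianglelefteq G$ is non-abelian and $G/F$ is finitely generated abelian.

**Definition 4.1.** A *train track action* of $G$ consists of a number $\lambda>1$, a homomorphism $\ell:G\to\mathbb Z$ which vanishes on $F$ and is trivial or surjective, and an action of the monoid $G^+=\{g:\ell(g)\ge0\}$ on a metric simplicial tree $S$, such that:

(T1) each $g\in G^+$ sends vertices to vertices and maps each edge homeomorphically onto a segment, multiplying distances by $\lambda^{\ell(g)}$;

(T2) $F$ acts without inversions, with finite quotient and trivial edge stabilisers, and each vertex stabiliser $F_v$ is a proper free factor;

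(T3) conjugation by $G$ permutes the non-trivial groups $F_v$.

We call $\ell(g)$ the *height* of $g$. The group $\Gamma=\ker\ell$ acts by simplicial isometries. We fix $t\in G$ of height $1$, or $t=1$ if $\ell$ is trivial, so that each element of $G^+$ has the form $\gamma t^k$ with $\gamma\in\Gamma$ and $k\ge0$.

A non-trivial element of $F$ fixes at most one point. So (T3) gives $F_{gv}=gF_vg^{-1}$ whenever $F_v\ne1$ and $g\in G^+$. In particular, $g$ maps the set of vertices with non-trivial stabiliser injectively to itself.

**Proposition 4.2.** *If $G\le\mathrm{Aut}(F)$, with $F$ identified with the inner automorphisms, then some finite index subgroup of $G$ containing $F$ has a train track action.*

*Proof.* Apply Theorem 2.7 to $A=G/F$. Passing to finite index, we may assume that $A$ is free abelian and lies in the image of $\Lambda$, so that it lifts to $\Lambda$. Then $G$ embeds, as a subgroup containing $F$, in
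$$G'=\{(\Phi,a)\in\mathrm{Aut}(F)\times\Lambda:\ \Phi\text{ and }a\text{ have the same image in }\mathrm{Out}(F)\}.$$
A train track action restricts to any subgroup containing $F$, after rescaling $\ell$ and replacing $\lambda$ by a power. So it suffices to construct one for $G'$.

Call $g=(\Phi,a)$ admissible if $a$ is, and fix an element $t$ lying over $\mathbf 1$. For any $g\in G'$, the element $t^mg$ is admissible for large $m$.

Let $S$ be obtained from the universal cover $\widetilde X$ by collapsing each component of the preimage of $Y$. Then (T2) holds. Each $f_a$ maps $Y$ into itself and hence preserves the free factor system defined by $Y$, which gives (T3). For admissible $g=(\Phi,a)$, let $\tilde f_g$ be the lift of $f_a$ corresponding to $\Phi$. By Theorem 2.7(ii), these lifts induce an action of the monoid of admissible elements on the vertices of $S$.

Suppose that the top stratum is a single edge. Then each admissible element sends edges of $S$ to edges. It does so bijectively, since the edges form one free $F$-orbit, and so it acts as an automorphism of $S$. The action extends to $G'$, which is the group of fractions of the monoid. We take $\ell=0$ and give each edge length $1$.

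Suppose now that the top stratum is exponentially growing and lies in $X_1$. Put $\ell(\Phi,a)=a_1$. Let $\lambda$ be the Perron–Frobenius eigenvalue of the stratum, and measure its edges by the corresponding eigenvector, giving $Y$ length zero. For a top edge $E$, the path $f^k_\#(E)$ is then $\lambda^k$ times as long as $E$ [BH]. Reduced paths in $\widetilde X$ project to segments in $S$. Extending linearly over edges, we therefore obtain maps $g_S:S\to S$ satisfying (T1) for all admissible $g$.

The composite $g_Sh_S$ sends an edge at constant speed along a path whose length is the distance between its endpoints, so $g_Sh_S=(gh)_S$. Moreover $g_S$ covers $\bar f^{\ell(g)}$, where $\bar f$ is the map of $S/F$ induced by $t_S$.

We claim that for every $g\in G'$ with $\ell(g)\ge0$ there is a unique continuous map $g_S$ which covers $\bar f^{\ell(g)}$ and satisfies
$$t_S^m\,g_S=(t^mg)_S\quad\text{for all large }m.\tag{1}$$
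For existence we may assume that $\ell(g)=0$. Choose $m$ with $t^mg$ admissible. Let $W\subseteq X_1$ be the union of the top stratum and the contractible components of $Y$. On a component $\widetilde W$ of the preimage of $W$, the maps $\tilde f_{t^mg}$ and $\tilde f_{t^m}$ are lifts of the same map. Hence $\tilde f_{t^mg}=\tilde f_{t^m}\circ w$ on $\widetilde W$ for some $w\in F$. Let $g_S$ act as $w$ on the image of $\widetilde W$ in $S$. These images cover $S$, and distinct ones meet only at vertices with non-trivial stabiliser. Since $t_S^m$ is injective on such vertices, the definitions agree there.

For uniqueness, let $\mu,\nu$ be two such maps. For each $y\in S$ we have $\nu(y)=w\mu(y)$ for some $w\in F$, and $t^mwt^{-m}$ fixes $t_S^m\mu(y)$. For a dense set of $y$ this point is not a vertex, so that $w=1$. This proves the claim.

Finally, for $g,h$ of non-negative height and large $m,m'$,
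$$t_S^{m+m'}g_Sh_S=(t^{m+m'}gt^{-m'})_S\,t_S^{m'}h_S=(t^{m+m'}gt^{-m'})_S\,(t^{m'}h)_S=(t^{m+m'}gh)_S.$$
By uniqueness $g_Sh_S=(gh)_S$. Elements of height zero act by simplicial isometries, so (T1) holds in general. ∎

For the rest of the section we fix a train track action.

A *direction* is a germ of segment issuing from a point. The monoid $G^+$ acts on directions, and $F$ acts on them freely. At any point $y$ there are finitely many $F_y$-orbits of directions. Two directions are *equivalent* if some power of $t$ identifies them. Distinct directions in one $F$-orbit are never equivalent, so a direction is equivalent to only finitely many directions at any given point.

A *turn* is a pair of distinct directions at a point. It is *illegal* if they are equivalent and *legal* otherwise. Illegal turns occur only at vertices and form finitely many $F$-orbits. A segment is *legal* if all its turns are. Each $x\in G^+$ maps a legal segment homothetically onto a legal segment. For any oriented segment $\sigma=[p,q]$ we write $x_\#\sigma=[xp,xq]$.

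**Lemma 4.3.** *For each $n\ge0$ there is a constant $C_n$ such that any two points identified by an element of height $n$ are at distance at most $C_n$.*

*Proof.* By (T2) and (T3) there is a Lipschitz map $t':S\to S$ with $t'(wy)=(t^{-1}wt)\,t'(y)$ for all $w\in F$. To construct it, choose the images of representatives of the vertex orbits, and extend equivariantly and linearly. The map $t'^{\,n}t^n$ commutes with $F$, so it moves points by at most some constant $C_n/2$. ∎

**Lemma 4.4.** *Let $\sigma=\alpha_0\cdots\alpha_r$ be a non-trivial segment, divided at its $r$ illegal turns, and let $x\in G^+$. Then $x_\#\sigma$ has at most $r$ illegal turns. If it has exactly $r$, then:*

*(i) its maximal legal subsegments are non-trivial subsegments of $x\alpha_0,\dots,x\alpha_r$;*

*(ii) its $i$-th illegal turn is at the point where $x\overline{\alpha_{i-1}}$ and $x\alpha_i$ diverge;*

*(iii) the directions at its two ends are the images of those of $\sigma$.*

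*Proof.* In a tree, $[p,q']$ is an initial subsegment of $[p,q]$ followed by a terminal subsegment of $[q,q']$. By induction, $x_\#\sigma$ is a concatenation of possibly trivial subsegments of the legal segments $x\alpha_0,\dots,x\alpha_r$, in this order. If it has $r$ illegal turns, then none of these is trivial and the illegal turns are the junctions. The three statements follow. ∎

We call a non-trivial segment $\sigma$ *stable* if all the segments $x_\#\sigma$ have the same number of illegal turns. For any $\sigma$, the segment $t^k_\#\sigma$ is stable or trivial for large $k$.

**Definition 4.5.** A *pre-Nielsen path* is an oriented segment with exactly one illegal turn, at its midpoint, such that two points symmetric about the midpoint are identified by a power of $t$ if and only if they are not the endpoints.

If $\rho$ is pre-Nielsen then so is every $x_\#\rho$. In particular $\rho$ is stable. Two nested pre-Nielsen paths with the same midpoint and orientation are equal. The next lemma adapts the finiteness of Nielsen paths in [BH] and [BFH1] to our trees, which need not be locally finite.

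**Lemma 4.6.** *There are finitely many $F$-orbits of pre-Nielsen paths.*

*Proof.* Let $\alpha,\beta:[0,s]\to S$ be the two halves of such a path $\rho$, parametrised from the midpoint. Let $s_k$ be the largest parameter at which $t^k\alpha$ and $t^k\beta$ agree. Then $s_0=0$ and $s_k\to s$. Applying Lemma 4.3 to $t^k_\#\rho$ gives $2\lambda^k(s_{k+1}-s_k)\le C_1$. Hence $s$ is bounded independently of $\rho$.

Let $0=r_0<\dots<r_m<s$ be the parameters at which $\alpha$ or $\beta$ is at a vertex. The number $m$ is bounded. Let $d_i,d_i'$ be the forward directions of $\alpha,\beta$ at $r_i$. They are equivalent, and the sequence of pairs $(d_i,d_i')$ determines $\rho$, because two paths with the same sequence are nested.

Up to $F$ there are finitely many choices for $(d_0,d_0')$. The pair $(d_i,d'_i)$ determines the points $\alpha(r_{i+1})$ and $\beta(r_{i+1})$. These are distinct and are identified by a power of $t$, so one of them has trivial stabiliser and hence only finitely many directions. Each of these directions is equivalent to finitely many directions at the other point. So there are finitely many choices for $(d_{i+1},d'_{i+1})$. ∎

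Let $\Omega$ be the set of pre-Nielsen paths whose $F$-orbit is periodic under $t_\#$. It is $G^+$-invariant, because $G/F$ is abelian. The map $t_\#$ permutes the $F$-orbits in $\Omega$, and these are free, so $t_\#$ is a bijection of $\Omega$. Thus *the action of $G^+$ on $\Omega$ extends to an action of $G$, whose stabilisers meet $F$ trivially*.

**Lemma 4.7.** *Let $\sigma$ be stable. Its $i$-th illegal turn is the midpoint of a unique pre-Nielsen path $\rho_i\subseteq\sigma$. The corresponding path in $x_\#\sigma$ is $x_\#\rho_i$, and this lies in $\Omega$ if $x$ has large height.*

*Proof.* In the notation of Lemma 4.4, let $s_k$ be the largest parameter at which $t^k\overline{\alpha_{i-1}}$ and $t^k\alpha_i$ agree. This is a bounded non-decreasing sequence. It never attains its limit $s$, since the turn at the point of divergence is always illegal. So the subsegment of radius $s$ about the turn is pre-Nielsen. By Lemma 4.4, $x_\#\rho_i$ and the $i$-th pre-Nielsen path of $x_\#\sigma$ are nested and have the same midpoint, so they are equal. The last claim follows from Lemma 4.6. ∎

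We now turn to individual elements.

**Lemma 4.8.** *Let $g\in G^+$. The elements of $Fg$ which fix a direction form finitely many $F$-classes. Their union is closed and invariant under conjugation by $G$, and each of them is tame.*

*Proof.* Suppose that $ug$, with $u\in F$, fixes a direction in an edge $e$. After conjugating by $F$ we may take $e$ from a fixed finite set. Then $u^{-1}e$ is one of the edges of $g(e)$, which leaves finitely many choices for $u$.

Conjugation by $x\in G^+$ preserves $Fg$, and sends an element fixing $d$ to one fixing $xd$. It is injective on $F$-classes, so it permutes our finite set of classes. Hence so does every element of $G$. The remaining claims follow from Lemma 3.2. ∎

We call $g\in G^+$ *inessential* if no positive power of $g$ fixes a direction. This property is invariant under conjugation. By Lemma 4.8 and Proposition 3.3, *every element of $G^+$ is tame or inessential*.

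An inessential element cannot fix a point with finitely many directions. So it fixes a point of $S$ if and only if it normalises some non-trivial $F_v$, and we then call it *elliptic*. This too is invariant under conjugation.

**Definition 4.9.** Let $g$ be inessential and not elliptic. A *fundamental segment* for $g$ is a stable segment $\sigma=[p,gp]$ such that $\sigma$ and $g_\#\sigma$ meet at $gp$ in a legal turn.

By Lemma 4.4(iii), $x_\#\sigma$ is then a fundamental segment for $xgx^{-1}$, for every $x\in G^+$. The concatenation
$$R(g,\sigma)=\sigma\cdot g_\#\sigma\cdot g^2_\#\sigma\cdots$$
has no backtracking. It has infinite length, since otherwise the points $g^kp$ would converge to a fixed point. So it is a ray.

The argument for positive height below follows the treatment of non-exponential edges in [BFH1], Section 5.4.

**Proposition 4.10.** *Let $g$ be inessential and not elliptic. For all large $k$, the element $t^kgt^{-k}$ has a fundamental segment all of whose pre-Nielsen paths lie in $\Omega$.*

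*Proof.* By Lemma 4.7 it is enough to find a fundamental segment for one of the elements $g_k=t^kgt^{-k}$, $k\ge0$.

**Case 1.** $\ell(g)=0$.

Each $g_k$ is a hyperbolic isometry, with axis $L_k$ say. The set $t(L_k)$ is connected and $g_{k+1}$-invariant, so it contains $L_{k+1}$. Hence the nested, closed, $g$-invariant sets
$$\{p\in L_0: t^ip\in L_i\text{ for all }i\le m\}$$
are non-empty. As $L_0/\langle g\rangle$ is compact, they have a common point $p$. Then $\sigma_k=t^k_\#[p,gp]$ is a fundamental domain for $g_k$ on $L_k$. For large $k$ it is stable, and $t^j$ sends the turn between $\sigma_k$ and $g_k\sigma_k$ to a turn of $L_{k+j}$. So this turn is legal.

**Case 2.** $\ell(g)>0$.

For $y\in S$ let $\delta(y)$ be the initial direction of $[y,gy]$. As $g$ is continuous and has no fixed point, $\delta$ points the same way at all interior points of an edge. At an endpoint of the edge, it points into the edge exactly when the interior directions point away from that endpoint. Following $\delta$ from a vertex $y_0$ therefore traces out a ray $R$. If $r:S\to R$ is the nearest point retraction, then $r(gy)>y$ for all $y\in R$.

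Put $y_1=r(gy_0)$. The connected set $g(R)$ contains every point $z\ge y_1$ of $R$, and any preimage of $z$ in $R$ is smaller than $z$. Taking such preimages repeatedly, we reach $[y_0,y_1]$ after finitely many steps, since otherwise they would converge to a fixed point. The number of steps tends to infinity with $z$, because each $g^m[y_0,y_1]$ is bounded. By compactness there is $p\in[y_0,y_1]$ with $g^ip\in R$ for all $i\ge0$, and these points increase along $R$.

Replace $p$ by an iterate so that $\sigma=[p,gp]$ is stable. Each $g^j$ sends the turn between $\sigma$ and $g_\#\sigma$ to a turn of $R$. So this turn is legal. ∎

Our last lemma is a version of the fixed point lemma of [BH]. Its proof uses only (T1).

**Lemma 4.11.** *Let $g\in G^+$ and $y\ne y'$. Suppose that $gy,y,y',gy'$ lie in this order on a segment, where $gy=y$ and $gy'=y'$ are allowed. Then $g$ fixes a direction.*

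*Proof.* If $g$ is an isometry, it fixes $[y,y']$ pointwise. Otherwise put $\mu=\lambda^{\ell(g)}>1$, identify $[y,y']$ with an interval, and let $r$ be the retraction onto it. The function $\theta(s)=r(gs)-s$ is piecewise linear, with slopes among $-1$, $-1-\mu$ and $\mu-1$, and it vanishes at both ends. A continuous function which is strictly decreasing near each of its zeros has at most one zero. So some zero of $\theta$ lies in a closed piece of slope $\mu-1$. The element $g$ fixes this point and a direction into that piece. ∎

## 5 Filling the vertex groups

We continue with a train track action of $G$. For $N\in\mathcal N$, let $K_N\le N$ be the subgroup generated by all the groups $N\cap F_v$. It is normal in $G$ by (T3). Since $K_N$ is generated by elements with fixed points, $S_N=S/K_N$ is a tree, and $G^+$ acts on it.

**Proposition 5.1.** *The group $G/K_N$ is HCS.*

*Proof.* The normal subgroup $E=N/K_N$ acts freely and cocompactly on $S_N$, so it is free of finite rank. The quotient $G/N$ is polycyclic-by-finite. A finite index subgroup of $\Gamma$ acts trivially on the finite graph $S_N/E$, and hence by inner automorphisms on $E$. As $G/\Gamma$ is cyclic, the image of $G$ in $\mathrm{Out}(E)$ is virtually cyclic. Now apply Corollary 3.4. ∎

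Legal turns, illegal turns and pre-Nielsen paths are defined in $S_N$ as they are in $S$. The map $t'$ of Lemma 4.3 descends to $S_N$, so *Lemma 4.3 holds in every $S_N$ with the same constants*. In the next lemma it is important that the required depth does not depend on $x$.

**Lemma 5.2.** *Each of the following holds for deep $N$.*

*(i) A given turn projects to a turn of $S_N$, which is legal if and only if the given one is.*

*(ii) The action on $S_N$ satisfies (T1).*

*(iii) Given a stable segment $\sigma$, every segment $x_\#\sigma$ with $x\in G^+$ embeds in $S_N$, preserving legality and illegality of turns. If $\sigma$ is a fundamental segment for $g$, the same is true of every ray $R(xgx^{-1},x_\#\sigma)$.*

*(iv) Pre-Nielsen paths project to pre-Nielsen paths, and two with the same image differ by an element of $K_N$.*

*(v) A given inessential element fixes no direction in $S_N$.*

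*Proof.* (i) Two directions can be identified in $S_N$ only if they differ by an element of $N$. As $F$ acts freely on directions, a given turn $\{d,d'\}$ remains a turn for deep $N$. If it is illegal, so is its image. Suppose that it is legal. If $t^kd$ and $t^kd'$ never lie in one $F$-orbit, there is nothing more to prove. Otherwise take the first $k$ with $t^kd'=w\,t^kd$ for some $w\in F$, necessarily non-trivial. Then
$$t^{k+j}d'=(t^jwt^{-j})\,t^{k+j}d\quad\text{for all }j\ge0,$$
so it suffices that $w\notin N$.

(ii) By induction on the height of $x$, every turn of $x(e)$ at a vertex, where $e$ is an edge, is the image under an element of $G^+$ of a turn at a vertex of some $t(e')$. There are finitely many $F$-orbits of the latter turns, and they are legal. By (i), for deep $N$ all turns of all $x(e)$ project to legal turns. A locally injective path in a tree is embedded, so (T1) follows.

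(iii) There are finitely many $F$-orbits of illegal turns, and (i) applies to them. By Lemma 4.4, a legal turn of $x_\#\sigma$ either lies inside some $x(e)$ or is the image of one of the finitely many legal turns of $\sigma$ at vertices. The additional turns in the ray are images of the single legal turn between $\sigma$ and $g_\#\sigma$. Now use (i) and the proof of (ii).

(iv) By Lemma 4.6 and (iii), for deep $N$ every $t^k_\#\rho$ embeds, for every pre-Nielsen path $\rho$. So the endpoints of the image of $\rho$ are never identified, and this image is pre-Nielsen.

Suppose that $\rho$ and $\rho'$ have the same image. After translating by $K_N$, they leave a common midpoint in the same direction. Up to $F$ there are finitely many pairs of pre-Nielsen paths with this last property. The union of each pair is a finite tree, which embeds for deep $N$ by (i). Hence $\rho=\rho'$.

(v) Let $g$ be inessential. By Lemma 4.8, for deep $N$ no element of $Ng$ fixes a direction in $S$. But if $g$ fixes the image of a direction $d$, then some element of $K_Ng$ fixes $d$. ∎

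## 6 The abelian case

The following theorem is the inductive step. For $F_v\ne1$, let $G_v$ be the normaliser of $F_v$ in $G$, and note that $G_v\cap F=F_v$.

**Theorem 6.1.** *Suppose that $G$ has a train track action and acts trivially on $H_1(F;\mathbb Z/3)$. If every $G_v$ is HCS, then so is $G$.*

*Proof.* Let $H\le G$ have finite index, let $g\in H$, and let $h$ be in the closure of $g^H$. We must show that $h\in g^H$. Note that $h\in H$, that $Fh=Fg$, and that the situation is symmetric in $g$ and $h$.

Inverting both elements if necessary, we assume that their common height $n$ is non-negative. If either is tame we are done, so we assume that both are inessential. If $g$ is elliptic, let $v$ be a vertex fixed by $g$. Otherwise, after conjugating $g$ by a large power of $t$ lying in $H$, let $\sigma$ be a fundamental segment as in Proposition 4.10. In the same way choose a vertex $v'$ or a fundamental segment $\tau$ for $h$.

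Take a cofinal chain $N_1\ge N_2\ge\cdots$ in $\mathcal N$, contained in $H$, and deep enough for Lemma 5.2 to apply to these data. Write $K_i=K_{N_i}$ and $S_i=S_{N_i}$. By Proposition 5.1 there are elements $x_i\in H$ with
$$x_igx_i^{-1}\in K_ih.\tag{2}$$
We may pass to subsequences. We may also multiply $x_i$ on the right by a power of $g$, and on the left by a power of $h$ or an element of $K_i$; we call this *adjusting* $x_i$. If $n>0$ we adjust so that $0\le\ell(x_i)<n$. If $n=0$ we pass to a subsequence, and exchange $g$ and $h$ if necessary, so that $\ell(x_i)\ge0$.

We shall use the following observation.

$(*)$ *If, after adjustment, the $x_i$ lie in finitely many left cosets of a subgroup $B$ with $B\cap F=1$, then $h\in g^H$.*

Indeed, infinitely many $x_i$ then lie in one coset $c(B\cap H)$ with $c\in H$. By (2), $c^{-1}hc$ is in the closure of $g^{B\cap H}$, and this set is closed by Proposition 3.5.

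Let $P_i\subseteq S_i$ be the image of the vertex $x_iv$ or of the ray $R(x_igx_i^{-1},(x_i)_\#\sigma)$, as appropriate. Let $Q_i$ be the image of $v'$ or of $R(h,\tau)$. By (2), $x_igx_i^{-1}$ and $h$ act in the same way on $S_i$. So each of $P_i$ and $Q_i$ is either a fixed point of $h$, or a ray along which a forward orbit of $h$ increases to infinity.

We claim that $P_i$ and $Q_i$ are either the same point or rays with a common subray. If not, choose $y\in P_i$ and $y'\in Q_i$, each being the fixed point or a point far out in the orbit. Then $y\ne y'$, and $hy,y,y',hy'$ lie in this order on a segment. By Lemma 4.11, $h$ fixes a direction in $S_i$, contrary to Lemma 5.2(v).

Thus $g$ is elliptic if and only if $h$ is. If they are not elliptic, Lemma 5.2(iii) shows that $\sigma$ has an illegal turn if and only if $\tau$ has one. There are three cases.

**Case 1.** $g$ and $h$ are elliptic.

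Adjust so that $x_iv=v'$ in $S$. Then $x_iF_vx_i^{-1}=F_{v'}$, so $x_i=cb_i$ with $c=x_1$ and $b_i\in G_v\cap H$. Both $g$ and $c^{-1}hc$ lie in $G_v$. By (2), $b_i$ conjugates the first to the second modulo $N_i\cap G_v=N_i\cap F_v$. Every finite index subgroup of $G_v$ contains $N_i\cap F_v$ for large $i$. Since $G_v$ is HCS, it follows that $c^{-1}hc\in g^{G_v\cap H}$.

**Case 2.** $\sigma$ and $\tau$ have illegal turns.

Fix a pre-Nielsen path $\rho\subseteq\sigma$. Given $i$, choose $a$ so large that the image of $(x_ig^a)_\#\rho$ lies in the common subray of $P_i$ and $Q_i$. Its midpoint is an illegal turn of $Q_i$. By Lemma 4.7 this is also the midpoint of the image of $h^b_\#\rho'$, for some $b\ge0$ and some pre-Nielsen path $\rho'\subseteq\tau$.

The two images are pre-Nielsen paths in the ray $Q_i$ with the same midpoint and orientation, so they are equal. By Lemma 5.2(iv), there is $k\in K_i$ with $(x_ig^a)_\#\rho=(kh^b)_\#\rho'$. In the $G$-set $\Omega$ this says that
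$$(h^{-b}k^{-1}x_ig^a)\cdot\rho=\rho'.$$
There are finitely many choices for $\rho'$. So the adjusted conjugators lie in finitely many left cosets of the stabiliser of $\rho$, and $(*)$ applies.

**Case 3.** $\sigma$ and $\tau$ are legal.

If $n=0$, then $h$ translates $P_i$ by $\lambda^{\ell(x_i)}|\sigma|$ and $Q_i$ by $|\tau|$. These numbers must be equal, so $\ell(x_i)$ is independent of $i$. If $n>0$, then $\ell(x_i)$ is bounded. In either case we may assume that $x_i=\gamma_it^j$, with $\gamma_i\in\Gamma$ and $j$ fixed. Then $P_i$ is the image of $\gamma_iR$, where the ray $R=R(t^jgt^{-j},t^j_\#\sigma)$ is independent of $i$.

It suffices to find an edge $e$ of $R$ such that, after adjusting on the left by elements of $\Gamma$, the edge $\gamma_ie$ takes only finitely many values. For then $(*)$ applies with $B=t^{-j}\Gamma_et^j$, where $\Gamma_e$ is the stabiliser of $e$ in $\Gamma$.

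Suppose that $n=0$, and let $e$ be any edge of $R$. Both $P_i$ and $Q_i$ lie in the axis of $h$ in $S_i$, which is covered by the $h$-translates of the image of $\tau$. So for some $m$, the edge $h^m\gamma_ie$ has the same image as one of the finitely many edges of $S$ overlapping $\tau$. Adjusting by $h^m$ and an element of $K_i$ makes it equal to that edge.

Suppose that $n>0$, and put $\mu=\lambda^n$. Parametrise $R$ and $P_i$ by arc length, starting at $|t^j_\#\sigma|/(\mu-1)$. Parametrise $R(h,\tau)$ and $Q_i$ likewise, starting at $|\tau|/(\mu-1)$. Let $a$ be the larger of these two starting values. As the rays are legal,
$$hP_i(s)=P_i(\mu s)\quad\text{and}\quad hQ_i(s)=Q_i(\mu s).$$
For some constant $c$ we have $P_i(s)=Q_i(s+c)$ for all large $s$. Applying $h$ gives $\mu c=c$, so $c=0$.

Let $s_i\ge a$ be least such that $P_i$ and $Q_i$ agree on $[s_i,\infty)$. If $s_i>\mu a$, then $P_i(s_i/\mu)$ and $Q_i(s_i/\mu)$ are at distance $2s_i(1-1/\mu)$, and $h$ identifies them. By Lemma 4.3 in $S_i$, we conclude that
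$$s_i\le s^*=\max\Big\{\mu a,\ \frac{\mu C_n}{2(\mu-1)}\Big\},$$
a bound independent of $i$. Let $e$ and $e'$ be the first edges of $R$ and $R(h,\tau)$ lying beyond the parameter $s^*$. Then $\gamma_ie$ and $e'$ have the same image in $S_i$, and after adjusting by $K_i$ they are equal. ∎

## 7 Extensions of free groups

**Theorem 7.1.** *Let $G$ have a finitely generated virtually free normal subgroup with polycyclic-by-finite quotient. Then $G$ is hereditarily conjugacy separable.*

*Proof.* Replacing the normal subgroup by a characteristic subgroup of finite index, we may assume that it is a free group $F$. We argue by induction on the rank of $F$. If the rank is at most $1$, Theorem 2.3 applies.

Otherwise $C_G(F)\cap F=1$, and by Lemma 2.5 it is enough to treat $G/C_G(F)$. So we assume that $G\le\mathrm{Aut}(F)$. By Theorem 2.6, $G/F$ is virtually abelian. Proposition 3.3 allows us to replace $G$ by a finite index subgroup containing $F$. We may therefore assume that $G/F$ is abelian, that $G$ acts trivially on $H_1(F;\mathbb Z/3)$ and, by Proposition 4.2, that $G$ has a train track action.

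Each $F_v$ is a proper free factor of $F$, and $G_v/F_v$ embeds in $G/F$. So each $G_v$ is HCS by induction, and Theorem 6.1 completes the proof. ∎

**Theorem 7.2.** *Let $F\trianglelefteq G$ be a non-abelian free group of finite rank. Suppose that $G/F$ is hereditarily conjugacy separable and that the image of $G$ in $\mathrm{Out}(F)$ has no non-abelian free subgroup. Then $G$ is hereditarily conjugacy separable.*

*Proof.* The image is $G/FC_G(F)$, and it is finitely generated and virtually abelian by Theorem 2.6. Hence $G/C_G(F)$ is HCS by Theorem 7.1. Apply Lemma 2.5 to $F$ and $C_G(F)$. ∎

The groups of Theorem 7.1 are finitely presented, so by [Mo] they have solvable conjugacy problem. We finish with a consequence for orbits. Its algorithmic part is due to Brinkmann [Br] when $A$ is cyclic, and the analogue for virtually solvable subgroups of $GL_n(\mathbb Z)$ is proved in [BMV].

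**Corollary 7.3.** *Let $F$ be non-abelian and let $A\le\mathrm{Aut}(F)$ have virtually solvable image in $\mathrm{Out}(F)$. For each $u\in F$, the set of conjugates of the elements $\alpha(u)$, $\alpha\in A$, is closed in $F$. There is an algorithm which, given $u,v\in F$, decides whether $v$ belongs to this set.*

*Proof.* The set is the conjugacy class of $u$ in $G=A\cdot\mathrm{Inn}(F)$. By Theorems 2.6 and 7.1, it is closed in $G$, and hence in $F$. The algorithm is the solution of the conjugacy problem in $G$. ∎
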